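# The minimax rate of private optimization over unitary orbits, for every profile of eigenvalue gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of maximizing $\langle M,H\rangle$ over Hermitian matrices $H$ with a prescribed spectrum $\lambda$, under pure differential privacy for $M$. We determine the minimax expected loss, up to universal constants, for every $\lambda$ and every set of lower bounds on the eigenvalue gaps of $M$. One mechanism attains all of these rates without knowing the gaps. Adding data-independent noise to $M$, as the optimal covariance-release mechanism does, can be worse by a factor of the dimension.

## 1. Problem and results

Matrices are complex and $d\times d$, with $d\ge2$. For Hermitian matrices, $\langle A,B\rangle=\operatorname{tr}AB$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. A vector is *sorted* if it is nonincreasing, and $\gamma(M)$ is the sorted spectrum of $M$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants.

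Positive semidefinite (PSD) matrices $M,M'$ are *neighbors* if $M'=M-xx^*+yy^*$ with $|x|,|y|\le1$. A mechanism is *$\varepsilon$-DP* if its output laws on neighbors are within a factor $e^\varepsilon$ of each other.

Fix a public, sorted, nonconstant $\lambda\in\mathbb R^d$. Let $\Lambda=\operatorname{diag}\lambda$ and $\mathcal O=\{V\Lambda V^*:V\in \mathrm U(d)\}$. The mechanism must output $H\in\mathcal O$. Define
$$h(M)=\max_{H\in\mathcal O}\langle M,H\rangle=\sum_i\lambda_i\gamma_i(M),\qquad \operatorname{Loss}(M,H)=h(M)-\langle M,H\rangle .$$
Equivalently, $\|M-H\|_F^2=|\gamma(M)-\lambda|^2+2\operatorname{Loss}(M,H)$. Rank-$k$ PCA is the case where $\lambda$ consists of $k$ ones followed by zeros.

### Previous results

- Mangoubi, Wu, Kale, Thakurta and Vishnoi [1], extending work on PCA and low-rank approximation [2, 3, 4], showed that the exponential mechanism has loss $\tilde O(dk\lambda_1/\varepsilon)$ when $\lambda\ge0$ has rank $k$. The bound hides a factor $\log\operatorname{tr}M$. They also proved a lower bound for $\lambda=\gamma(M)$, which does not match in general.
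- D'Orsi and Novikov [5] showed, for real matrices, that nuclear-norm Laplace noise releases $M$ with operator-norm error $O(d/\varepsilon)$ with high probability. D'Orsi, Novikov and McKelvie [6] then settled the release problem in all Schatten norms. By Hölder's inequality, optimizing for the released matrix gives loss $O(\frac d\varepsilon\min_t\sum_i|\lambda_i-t|)$. For rank-$k$ PCA with gap $\Delta$ it gives $O(kd^2/(\varepsilon^2\Delta))$. These are the best general pure-DP guarantees that I know of.
- Yun and Dudeja [7] found sharp asymptotics for the exponential mechanism in PCA. Bounds involving many eigenvalue gaps are known for the Gaussian mechanism [8], which is only $(\varepsilon,\delta)$-DP.

### New results

For sorted $\gamma$, define
$$\boxed{\;R_\varepsilon(\gamma)=\frac1\varepsilon\sum_{i=1}^d\Bigg(\sum_{j\ne i}\sqrt{\frac{|\lambda_i-\lambda_j|}{|i-j|+\varepsilon|\gamma_i-\gamma_j|}}\Bigg)^{2}.\;}$$
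Let $\mathcal M(\gamma)$ be the set of PSD matrices with $\gamma_i(M)-\gamma_{i+1}(M)\ge\gamma_i-\gamma_{i+1}$ for all $i<d$.

**Theorem 1.**

(a) For every $\lambda$ and $\varepsilon>0$, there is an $\varepsilon$-DP mechanism satisfying $\mathbb E\operatorname{Loss}(M,H)\lesssim R_\varepsilon(\gamma(M))$ for every $M$.

(b) Let $0<\varepsilon\le1$ and let $\gamma$ be sorted. Every $\varepsilon$-DP mechanism has $\mathbb E\operatorname{Loss}(M,H)\gtrsim R_\varepsilon(\gamma)$ for some $M\in\mathcal M(\gamma)$. If $\gamma_d\ge0$ and all gaps of $\gamma$ are at least $1/\varepsilon$, the bound holds for a uniformly random $M$ with spectrum exactly $\gamma$.

Since $R_\varepsilon$ is nonincreasing in each gap, the minimax loss on $\mathcal M(\gamma)$ is $\asymp R_\varepsilon(\gamma)$.

**Corollary 2.** Let $0<\varepsilon\le1$.

1. With no gap assumption, the minimax loss is $\asymp\frac d\varepsilon\min_t\sum_i|\lambda_i-t|$.
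2. For rank-$k$ PCA with $k\le d/2$ and $\gamma_k(M)-\gamma_{k+1}(M)\ge\Delta$, it is $\asymp kd^2/(\varepsilon(d+\varepsilon\Delta))$.
3. For rank-$k$ PCA, if $\gamma_k(M)-\gamma_{r+1}(M)\ge d^2/(\varepsilon r)$ for some $r\ge k$, the mechanism has expected loss $O(kr/\varepsilon)$. No gap at position $k$ is needed when $r>k$.
4. For each $\beta\in(0,1)$, some $\varepsilon$-DP mechanism has loss $\lesssim R_\varepsilon(\gamma(M))+(\lambda_1-\lambda_d)\log(2/\beta)/\varepsilon$ with probability at least $1-\beta$.

Items 1 and 2 show that the two consequences of [5] above are optimal in their settings. Item 3 replaces the ambient dimension in $dk/\varepsilon$ by $r$. The next statement shows that Theorem 1(a) cannot be obtained by a sharper analysis of additive noise.

**Proposition 3.** Let $\varepsilon\le1$. Let $Z$ be a random Hermitian matrix with a fixed law and $\mathbb E\|Z\|_F^2<\infty$, such that $M\mapsto M+Z$ is $\varepsilon$-DP. For rank-one PCA, the top eigenvector of $M+Z$ has expected loss $\gtrsim d\,R_\varepsilon(\gamma(M))$ for some $M$.

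The results are information-theoretic. The mechanism uses $O(\log d)$ rounds of log-concave noise, but I do not prove a running-time bound.

## 2. Preliminaries

Call $g\in\mathbb R^d$ *separated* if $g_i-g_{i+1}\ge1$ for all $i<d$. For such $g$, put
$$G=\operatorname{diag}g,\quad \Delta_{ij}=|g_i-g_j|,\quad w_{ij}=\frac{|\lambda_i-\lambda_j|}{\Delta_{ij}},\quad s_i=\sum_{j\ne i}\sqrt{w_{ij}},\quad \Phi(g)=\sum_is_i^2 .$$
With $\xi=(d-1,\dots,1,0)$, we have $R_\varepsilon(\gamma)=\Phi(\varepsilon\gamma+\xi)/\varepsilon$. Note also that $R_{\varepsilon/2}\le4R_\varepsilon$.

Let $\mu_k=\lambda_k-\lambda_{k+1}$. Let $s_i^k$ be the sum of $\Delta_{ij}^{-1/2}$ over those $j$ on the other side from $i$ of the cut between $k$ and $k+1$. Minkowski's inequality gives $\sum_k\mu_k(s_i^k)^2\le s_i^2$, so
$$\sum_k\mu_k\sum_i(s_i^k)^2\le\Phi(g).\tag{1}$$

Let $P_k$ be the projection onto the first $k$ coordinates. For a rank-$k$ projection $Q$, set $L_k(Q)=\langle G,P_k-Q\rangle$. Then $\operatorname{Loss}(G,V\Lambda V^*)=\sum_k\mu_kL_k(VP_kV^*)$. For every $t\in[g_{k+1},g_k]$,
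$$L_k(Q)=\sum_{i\le k}(g_i-t)(1-Q_{ii})+\sum_{j>k}(t-g_j)Q_{jj}\ \ge\sum_{i\le k<j}\Delta_{ij}|Q_{ij}|^2.\tag{2}$$
The inequality uses $\sum_{j\ne i}|Q_{ij}|^2=Q_{ii}(1-Q_{ii})$. The identity also gives
$$L_k(Q)\ge\tfrac12(g_k-g_{k+1})\|Q-P_k\|_F^2 .\tag{3}$$
Both (2) and (3) hold for every sorted $g$.

We use the following variant of Hardy's inequality.

**Lemma 4.** Let $q$ be a nonnegative, strictly upper triangular matrix with row sums at most 1. Suppose $q_{ij}$ is nonincreasing in $j>i$. Then $q_{ij}\le1/(j-i)$, $(qq^{\mathsf T})_{ii}\le1$, and $(qq^{\mathsf T})_{il}\le q_{il}$ for $i<l$. Moreover $\|q\|\le3$.

*Proof.* The first two bounds are immediate. For the third, $\sum_{j>l}q_{ij}q_{lj}\le q_{il}\sum_jq_{lj}\le q_{il}$. Thus $qq^{\mathsf T}\le I+q+q^{\mathsf T}$ entrywise, and so $\|q\|^2\le1+2\|q\|$. ∎

## 3. Pure-DP noise with a prescribed variance profile

Call a random Hermitian matrix $Z$ *admissible* if $Z$ and $-Z$ have the same law and the log-density of $Z$ is 1-Lipschitz in nuclear norm. Neighbors are at nuclear distance at most 2. Hence $M+(2/\varepsilon)VZV^*$ is $\varepsilon$-DP for every fixed unitary $V$, as in the $K$-norm mechanism [9].

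**Lemma 5.** Let $v_{ij}=v_{ji}>0$ satisfy $\sum_{j\ne i}1/v_{ij}\le5$ for all $i$. Let $W$ be Hermitian with zero diagonal and independent circular complex Gaussian entries above the diagonal, with $\mathbb E|W_{ij}|^2=v_{ij}$. There is an admissible $Z=Y+B^+-B^-$ such that, for a universal $C$:

- $\mathbb E\varphi(Y)\le\mathbb E\varphi(CW)$ for every real-valued convex $\varphi$;
- $B^\pm\succeq0$ and $\mathbb E(B^\pm_{ii})^2\le C$ for all $i$.

*Proof.* **Construction.** Put $p_{ij}=c_0/(5v_{ij})$ for a small universal $c_0>0$, so that $\sum_{j\ne i}p_{ij}\le c_0$. Work in the real Euclidean space of zero-diagonal Hermitian matrices. Let $\mathcal P$ be entrywise multiplication by $p$, and let "off" denote the off-diagonal part. For $\|y\|<1$, define
$$\psi(y)=\tfrac12\langle y,\mathcal P^{-1}y\rangle-\log\det(I-y)-\log\det(I+y).$$
This function is smooth, even and strongly convex, and it tends to infinity at the boundary. Its Legendre transform $f$ is therefore smooth and even, with $\nabla f=(\nabla\psi)^{-1}$.

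Draw $x$ with density proportional to $e^{-f}$. Set $y=\nabla f(x)$ and $N^\pm=(I\mp y)^{-1}$. Then
$$\|y\|<1,\qquad x=\mathcal P^{-1}y+n,\qquad n=\operatorname{off}(N^+-N^-).$$
Also $\nabla^2f=(\mathcal P^{-1}+\mathcal K)^{-1}\preceq\mathcal P$, where $\mathcal K(B)=\operatorname{off}(N^+BN^++N^-BN^-)$ is a positive operator.

The function $f$ grows at least linearly, and
$$\operatorname{tr}(N^++N^-)-2d=\langle n,y\rangle\le\langle x,y\rangle\le\|x\|_* .$$
These bounds justify the integrations by parts below. By dominated convergence, they also show that the moments of $N^\pm$ depend continuously on $p$.

**Gaussian domination.** Integration by parts gives $\mathbb E\langle F(x),y\rangle=\mathbb E\operatorname{div}F(x)$. Thus $\nabla^2f$ is a Stein kernel for $y$, an observation of Fathi [10]. Let $y'\sim N(0,\mathcal P)$ be independent of $y$, and put $y_t=\sqrt t\,y+\sqrt{1-t}\,y'$. For smooth convex $\varphi$ with bounded first and second derivatives,
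$$\tfrac{d}{dt}\mathbb E\varphi(y_t)=\tfrac12\mathbb E\operatorname{tr}\big[\nabla^2\varphi(y_t)(\nabla^2f(x)-\mathcal P)\big]\le0 .$$
By approximation, $\mathbb E\varphi(y)\le\mathbb E\varphi(y')$ for all convex $\varphi$. Note that $\mathcal P^{-1}y'$ has the law of $\sqrt{5/c_0}\,W$.

**First moments from second moments.** Let $m=\max_i\mathbb EN^+_{ii}$ and $m_2=\max_i\mathbb E(N^+_{ii})^2$. By symmetry, $N^-$ has the same law as $N^+$.

Let $\Pi_i$ be the orthogonal projection onto the entries in row and column $i$. Since $N^+y=N^+-I$ and $N^-y=I-N^-$,
$$\langle\Pi_in,y\rangle=2(N^+_{ii}+N^-_{ii}-2).$$
With $\mathcal A=\mathcal P^{1/2}\mathcal K\mathcal P^{1/2}$, the derivative of $n$ in $x$ is $\mathcal P^{-1/2}\mathcal A(I+\mathcal A)^{-1}\mathcal P^{1/2}$. Since $\Pi_i$ commutes with $\mathcal P$, we get $\operatorname{div}(\Pi_in)=\operatorname{tr}\Pi_i\mathcal A(I+\mathcal A)^{-1}$. This is at most $2d$. It is also at most
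$$\operatorname{tr}\Pi_i\mathcal A=2\sum_{j\ne i}p_{ij}(N^+_{ii}N^+_{jj}+N^-_{ii}N^-_{jj}).$$
Integration by parts therefore yields
$$m\le1+\min(d/2,\ c_0m_2).\tag{4}$$

**Second moments from first moments.** We claim that $m\le a$ implies $m_2\le K(a)$, where $K(a)$ depends only on $a$. Let $b(r)=r-1-\log r$. For $N,N'\succ0$, consider the jointly convex function
$$J(x,N,N')=\tfrac12\sum_{i\ne j}p_{ij}|x_{ij}-N_{ij}+N'_{ij}|^2+\operatorname{tr}b(N)+\operatorname{tr}b(N').$$
Substitution shows that its gradient in $(N,N')$ vanishes at $(N^+,N^-)$, and that its value there is $f(x)$.

Fix $i$ and write $\nu=N^+_{ii}$. Let $F(x,u)$ be the infimum of $J$ subject to $N_{ii}=u$. Then $F$ is jointly convex, and
$$F(x,u)-f(x)\ge b(u/\nu)\quad(u>0),\qquad F(x,u)-f(x)\le u-\nu\quad(u\ge\nu).$$
For the first bound, $J-f$ is at least the Bregman divergence of the term $\operatorname{tr}b(N)$. That divergence equals $\operatorname{tr}b(S)$ with $S=(N^+)^{-1/2}N(N^+)^{-1/2}$. Now $u/\nu=z^*Sz$ for a unit vector $z$, and $\operatorname{tr}b(S)\ge b(z^*Sz)$ because $b$ is nonnegative and convex. For the second bound, take $N=N^++(u-\nu)e_ie_i^*$ and $N'=N^-$.

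By Prékopa's theorem (marginals of log-concave functions are log-concave), $\Psi(u)=\mathbb Ee^{f(x)-F(x,u)}$ is log-concave. The first bound and $re^{1-r}\le\min(1,2/r)$ give $\Psi(u)\le\min(1,2a/u)$. The second bound and Markov's inequality give $\Psi(2a)\ge e^{-2a}/2$. Log-concavity now forces $\Psi$ to decay exponentially, with constants depending only on $a$. Using the second bound again,
$$\mathbb E\nu^2\le\mathbb E\int_\nu^\infty u^2e^{\nu-u}\,du\le\int_0^\infty u^2\Psi(u)\,du\le K(a).$$

**Closing the estimate.** Choose $c_0\le1/(2K(2))$. Replace $p$ by $\tau p$ for $0<\tau\le1$, and let $m(\tau)$ be the resulting value of $m$. By (4), $m(\tau)\le1+\tau c_0K(1+d/2)$, which is below 2 for small $\tau$. Whenever $m(\tau)\le2$, (4) gives $m(\tau)\le3/2$. By continuity $m(1)\le3/2$, and hence $m_2\le K(2)$.

Finally, let $D$ be an independent diagonal matrix of independent standard Laplace variables, and put $Z=2(x+D)$. The gradient of its log-density has operator norm at most $(\|y\|+1)/2\le1$, so $Z$ is admissible. Take $Y=2\mathcal P^{-1}y$ and $B^\pm=2(N^\pm+\operatorname{diag}N^\mp+D_\pm)$, where $D_\pm$ are the positive and negative parts of $D$. ∎

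## 4. Noise adapted to a known eigenbasis

**Proposition 6.** For every separated $g$, there is an admissible $Z_g$ with
$$\mathbb Eh(G+8Z_g)-h(G)\le C_0\Phi(g),$$
where $C_0$ is universal.

*Proof.* **The profile.** Define $\rho_i>0$ by $\sum_{j=1}^d(\rho_i+\Delta_{ij})^{-1/2}=\sqrt{\rho_i}$. The term $j=i$ shows that $\rho_i\ge1$. We have
$$\frac{\rho_i}{1+\Delta_{ij}/\rho_i}\le\rho_j\le\rho_i+\Delta_{ij}.\tag{5}$$
The upper bound follows from $\sum_l(\rho_i+\Delta_{ij}+\Delta_{jl})^{-1/2}\le\sqrt{\rho_i}$. For the lower bound we may assume $\rho_j\le\rho_i$, and then $\rho_j+\Delta_{jl}\le(1+\Delta_{ij}/\rho_i)(\rho_i+\Delta_{il})$ for every $l$.

For $i<j$, put
$$q_{ij}=\big(\rho_i(\rho_i+\Delta_{ij})\big)^{-1/2},\qquad\omega_{ij}=1+\sum_{i\le l<j}q_{lj},\qquad p^\downarrow_{ij}=p^\downarrow_{ji}=q_{ij}/\omega_{ij}^2 .$$
The matrix $q$ satisfies the hypotheses of Lemma 4. We have $\sum_{j>i}p^\downarrow_{ij}\le1$ and $\sum_{i<j}p^\downarrow_{ij}\le\int_1^\infty x^{-2}dx=1$. Define $p^\uparrow$ in the same way with the index order reversed, and set
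$$\frac1{v_{ij}}=\frac{\sqrt{w_{ij}}}{s_i+s_j}+p^\downarrow_{ij}+p^\uparrow_{ij}.$$
The row sums are at most 5. Let $Z_g$ be the noise given by Lemma 5. The first summand ensures that
$$\sum_k\mu_k\sum_{i\le k<j}\frac{v_{ij}}{\Delta_{ij}}=\sum_{i<j}w_{ij}v_{ij}\le\sum_{i<j}\sqrt{w_{ij}}(s_i+s_j)=\Phi(g).\tag{6}$$

**A deterministic bound.** For Hermitian $X$, let
$$\chi_k(X)=\max_Q\big[\langle X,Q-P_k\rangle-L_k(Q)\big],$$
where $Q$ ranges over rank-$k$ projections. This function is convex, and
$$h(G+X)-h(G)-\langle X,\Lambda\rangle=\sum_k\mu_k\chi_k(X).\tag{7}$$

Fix $k$ and split matrices into blocks at $k$. Put $A_1=\operatorname{diag}(g_i-g_k)_{i\le k}$ and $A_2=\operatorname{diag}(g_{k+1}-g_j)_{j>k}$. Let $\Theta_1$ and $\Theta_2$ be the largest eigenvalues of $-5X_{11}-A_1$ and $5X_{22}-A_2$. For $1\le m\le\min(k,d-k)$, let
$$r_m=g_{k+1-m}-g_{k+m},\qquad \sigma_m=s^k_{k+1-m}+s^k_{k+m}.$$

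The numbers $1-Q_{ii}$ for $i\le k$ lie in $[0,1]$ and sum to $\tau=\operatorname{tr}Q_{22}$. The same is true of the numbers $Q_{jj}$ for $j>k$. For fixed $\tau$, the expression in (2) is smallest when the indices nearest the cut are filled first. Hence $\Theta\tau-L_k(Q)\le\sum_m(\Theta-r_m)_+$ for every real $\Theta$. It follows that
$$5\langle X_{22},Q_{22}\rangle\le\langle A_2,Q_{22}\rangle+\Theta_2\tau\le2L_k(Q)+\sum_m(\Theta_2-r_m)_+ .$$
The same bound, with $\Theta_1$, holds for $5\langle X_{11},Q_{11}-I\rangle$. For the off-diagonal blocks, use (2) and $2|X_{ij}Q_{ij}|\le5|X_{ij}|^2/\Delta_{ij}+\Delta_{ij}|Q_{ij}|^2/5$. Altogether,
$$\chi_k(X)\le5\sum_{i\le k<j}\frac{|X_{ij}|^2}{\Delta_{ij}}+\sum_m\big[(\Theta_1-r_m)_++(\Theta_2-r_m)_+\big].\tag{8}$$

**Reduction to one estimate.** Since $\mathbb EZ_g=0$, convexity and Lemma 5 reduce the proposition to bounding $\sum_k\mu_k\mathbb E\chi_k(X)$ for $X=CW$ and $X=\pm CB^\pm$, with $C$ universal. In each case $\mathbb E|X_{ij}|^2\lesssim v_{ij}$, because $|B^\pm_{ij}|^2\le B^\pm_{ii}B^\pm_{jj}$ and $v_{ij}\ge1/5$. By (1), (6) and (8), it remains to prove
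$$\mathbb E(\Theta_2-r_m)_+\lesssim\sigma_m^2.\tag{9}$$
The bound for $\Theta_1$ follows by reversing the indices.

We will use
$$\sum_{l=1}^d(r_m+\Delta_{k+1,l})^{-1/2}\le\sigma_m.\tag{10}$$
This holds because $r_m+\Delta_{k+1,l}$ is at least $\Delta_{k+1-m,l}$ for $l>k$, and at least $\Delta_{k+m,l}$ for $l\le k$.

**Proof of (9) for $B=B^\pm$.** Let $D_j=r_m+\Delta_{k+1,j}$ and $\kappa=\sum_{j>k}B_{jj}D_j^{-1/2}$. For a unit vector $z$ supported on the indices above $k$,
$$0\le z^*Bz\le\Big(\sum_j|z_j|\sqrt{B_{jj}}\Big)^2\le\kappa\sum_j|z_j|^2D_j^{1/2}\le\kappa\Big(\sum_j|z_j|^2D_j\Big)^{1/2}.$$
Hence $(\Theta_2-r_m)_+\lesssim\kappa^2$. By (10) and Lemma 5, $\mathbb E\kappa^2\lesssim\sigma_m^2$.

**Proof of (9) for $W$.** Write $\rho=\rho_{k+1}$. For $j>k$, put $a_j=1+\Delta_{k+1,j}/\rho$ and $\omega_j=1+\sum_{k<l<j}q_{lj}$. The definition of $\rho$ gives $\sum_{j>k}a_j^{-1/2}\le\rho$, and so $j-k\le\rho\sqrt{a_j}$.

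By (5) and Lemma 4, $q_{lj}\le\min(a_j/\rho,\,1/(j-l))$ for $k<l<j$. Therefore
$$\omega_j\le1+\int_0^{\rho\sqrt{a_j}}\min(a_j/\rho,1/x)\,dx=2+\tfrac32\log a_j.\tag{11}$$
Since $a_j$ is nondecreasing, Lemma 4 also gives
$$\sum_{j>k}\omega_j^2a_j^{-1/2}\le2\rho+4\sum_{k<l\le l'}a_l^{-1/2}(qq^{\mathsf T})_{ll'}\le10\rho.\tag{12}$$

Put $\beta_j=\omega_j^2\sqrt{\rho a_j}$. For $k<i<j$, (5) gives $\rho_i\le\rho a_i$ and $\rho_i+\Delta_{ij}\le\rho a_j$. Thus $v_{ij}\le\omega_{ij}^2/q_{ij}\le\beta_i\beta_j$.

Adding an independent centered Gaussian matrix can only increase the left side of (9). We may therefore assume $W_{22}=\beta^{1/2}\Xi\beta^{1/2}$, where $\beta=\operatorname{diag}(\beta_j)$ and $\Xi$ is a GUE matrix with unit entry variances.

For $r\ge\rho$, let $b=\operatorname{diag}\big(\beta_j/(r+\Delta_{k+1,j})\big)$. The event $\Theta_2>r$ implies $5C\|b^{1/2}\Xi b^{1/2}\|>1$. By (11), $\omega_j^2\lesssim a_j^{1/4}$, so $\|b\|\lesssim(\rho r)^{-1/4}$. By (12), $\operatorname{tr}b\le10\sqrt\rho$.

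Chevet's inequality states that $\mathbb E\|S\Gamma T\|\le\|S\|\|T\|_F+\|S\|_F\|T\|$ for real $S,T$ and a standard real Gaussian matrix $\Gamma$. It gives
$$\mathbb E\|b^{1/2}\Xi b^{1/2}\|\lesssim\sqrt{\|b\|\operatorname{tr}b}\lesssim(\rho/r)^{1/8}.$$
This norm is a $\|b\|$-Lipschitz function of $\Xi$ in Frobenius norm. Gaussian concentration now gives $\Pr(\Theta_2>r)\le e^{-c\sqrt{\rho r}}\le e^{-c\sqrt r}$ for $r\ge C_1\rho$, with universal $c>0$ and $C_1\ge1$. Integrating,
$$\mathbb E(\Theta_2-r_m)_+\lesssim\rho\,\mathbf 1[r_m\le C_1\rho]+1/r_m .$$
By (10), $\sigma_m^2\ge1/r_m$ always, and $\sigma_m^2\ge\rho/C_1$ when $r_m\le C_1\rho$. This proves (9). ∎

## 5. The adaptive mechanism: proof of Theorem 1(a)

The eigenbasis and spectrum of $M$ are private, so we shape the noise using the previous private estimate. Iterative private refinement is familiar from [11]. Here its analysis rests on convexity.

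For $v\in\mathbb R^d$, let $\pi(v)=h(\operatorname{diag}v)-\sum_i\lambda_iv_i\ge0$. Both $h$ and $\pi$ are subadditive and positively homogeneous.

**Lemma 7.**

(i) If $u$ is sorted, then $\pi(u-\xi)\le4\Phi(u+\xi)$.

(ii) For Hermitian $X$ and $M$, $\ \pi(\gamma(X)-\gamma(M)/2)\le h(X-M/2)-h(X)+h(M)/2$.

*Proof.* (i) Put $v=u-\xi$ and $g=u+\xi$. Then $\pi(v)=\sum_k\mu_k\pi_k$, where $\pi_k$ is the sum of the $k$ largest entries of $v$ minus the sum of its first $k$ entries. Thus $\pi_k$ is a sum of nonnegative terms $v_j-v_i$ over disjoint pairs $i\le k<j$.

For such a pair, let $n=j-i$. Then $v_j-v_i\le n$ and $\Delta_{ij}\le2n$. The indices from $i$ to $j$ give $s_i^k+s_j^k\ge n/\sqrt{2n}$. Hence $v_j-v_i\le4\big((s_i^k)^2+(s_j^k)^2\big)$. Now apply (1).

(ii) Lidskii's theorem says that $\gamma(X)-\gamma(M/2)$ is majorized by $\gamma(X-M/2)$. The function $v\mapsto h(\operatorname{diag}v)$ is convex and permutation invariant, so it respects majorization. ∎

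For sorted $y$ and separated $g$, subadditivity and Proposition 6 give
$$\mathbb Eh(\operatorname{diag}y+8Z_g)-h(\operatorname{diag}y)\le O_y(g):=\pi(y-g)+C_0\Phi(g).\tag{13}$$
The infimum of $O_y$ over separated $g$ is positive. Indeed, for any $k$ with $\mu_k>0$, and with $\Delta=g_k-g_{k+1}$,
$$O_y(g)\ge\mu_k\big[(\Delta-y_k+y_{k+1})_++C_0/\Delta\big].$$
Fix an enumeration of the rational separated vectors, and let $g(y)$ be the first one with $O_y(g)\le2\inf O_y$. This choice is measurable.

**Mechanism.** Let $T=\lceil3\log_2d\rceil$ and $\varepsilon_t=2^{t-T-1}\varepsilon$. Use fresh noise in each round.

1. Set $X_0=M+(2/\varepsilon_0)Z$, where $Z$ comes from Lemma 5 with all $v_{ij}=d$.
2. For $t=1,\dots,T$, write $X_{t-1}=V\operatorname{diag}(x)V^*$ with $x$ sorted. Put $g=g(\varepsilon_tx/8)$ and $X_t=M+(2/\varepsilon_t)VZ_gV^*$.
3. Output a maximizer $H\in\mathcal O$ of $\langle X_T,H\rangle$.

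**Privacy.** Given the previous outputs, round $t$ is $\varepsilon_t$-DP. Since $\sum_t\varepsilon_t<\varepsilon$, the mechanism is $\varepsilon$-DP by adaptive composition.

**Utility.** Write $\gamma=\gamma(M)$, $D_t=X_t-M$ and $e_t=\mathbb Eh(M+2D_t)-h(M)$. Each $D_t$ has a symmetric law, so $\mathbb Eh(X_t)\ge h(M)$. Moreover,
$$\langle M,H\rangle=2\langle X_T,H\rangle-\langle M+2D_T,H\rangle\ge2h(X_T)-h(M+2D_T).$$
Hence the expected loss is at most $e_T$.

Fix $t\ge1$, and abbreviate $X=X_{t-1}$ and $D=D_{t-1}$. We have
$$h(M+2D_t)\le h(M-X/16)+h(X/16+2D_t).$$
The identities
$$M-X/16=\tfrac{29}{32}M+\tfrac1{32}(M-2D),\qquad X/16=\tfrac1{32}M+\tfrac1{32}(M+2D)$$
give
$$\mathbb E\big[h(M-X/16)+h(X/16)\big]\le h(M)+e_{t-1}/16 .$$

Let $y=\varepsilon_tx/8$ and $g^\circ=\varepsilon_t\gamma/32+\xi$. Then
$$2\varepsilon_t(X/16+2D_t)=V(\operatorname{diag}y+8Z_g)V^*,\qquad y-g^\circ=\tfrac{\varepsilon_t}8(x-\gamma/2)+(\varepsilon_t\gamma/32-\xi).$$
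By (13), the choice of $g$, and Lemma 7(i),
$$\mathbb E\big[h(X/16+2D_t)\mid X\big]-h(X/16)\le\frac{O_y(g^\circ)}{\varepsilon_t}\le\frac{\pi(x-\gamma/2)}8+(4+C_0)\frac{\Phi(g^\circ)}{\varepsilon_t}.$$
Since $X-M/2=(M+2D)/2$, Lemma 7(ii) gives $\mathbb E\pi(x-\gamma/2)\le e_{t-1}/2$. Also $\Phi(g^\circ)/\varepsilon_t\le32R_{\varepsilon_t}(\gamma)$. Therefore
$$e_t\le e_{t-1}/8+32(4+C_0)R_{\varepsilon_t}(\gamma).$$
Because $R_{\varepsilon_{t-1}}\le4R_{\varepsilon_t}$, the ratios $a_t=e_t/R_{\varepsilon_t}(\gamma)$ satisfy $a_t\le a_{t-1}/2+O(1)$.

It remains to bound $a_0$. Apply (7), which holds for any sorted spectrum, in the eigenbasis of $\varepsilon_0M$. With $\Delta_k=\varepsilon_0(\gamma_k-\gamma_{k+1})$, (3) and $\|Q-P_k\|_F^2\le d$ give
$$\chi_k(X)\le\min\big(\sqrt d\,\|X\|_F,\ \|X\|_F^2/(2\Delta_k)\big).$$
The initial noise has $\mathbb E\|Z\|_F^2\lesssim d^3$. Hence
$$\varepsilon_0e_0\lesssim d^3\sum_k\frac{\mu_k}{1+\Delta_k}\le d^3\varepsilon_0R_{\varepsilon_0}(\gamma).$$
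Thus $a_0\lesssim d^3$, and so $a_T\lesssim1$. The expected loss is $\lesssim R_{\varepsilon/2}(\gamma)\le4R_\varepsilon(\gamma)$. ∎

## 6. The lower bound: proof of Theorem 1(b)

**Proposition 8.** Let $\varepsilon\le1$, let $g$ be separated with $g_d\ge0$, and let $M=UGU^*/\varepsilon$ with $U$ Haar distributed. Every $\varepsilon$-DP mechanism has $\mathbb E\operatorname{Loss}(M,H)\gtrsim\Phi(g)/\varepsilon$.

The two assertions of Theorem 1(b) follow by taking $g=\varepsilon(\gamma-\gamma_d\mathbf 1)+\xi$ and $g=\varepsilon\gamma$, respectively. The proof is a volume argument in the spirit of [9], carried out separately for each eigenvector.

### Symmetrization

Write the output measurably as $H=V_0\Lambda V_0^*$. Put $V=U^*V_0$ and $Q_k=VP_kV^*$. Then $\varepsilon$ times the expected loss equals
$$L=\sum_k\mu_k\bar L_k,\qquad\bar L_k=\mathbb EL_k(Q_k).$$

Call a unitary $R$ a *plane rotation* if it is the identity on the orthogonal complement of a two-dimensional complex subspace. Then $RGR^*-G$ has rank at most 4 and operator norm $\|[R,G]\|$. So $UGU^*/\varepsilon$ and $URGR^*U^*/\varepsilon$ are joined by at most $4+4\|[R,G]\|/\varepsilon$ neighbor steps. Adding the positive part of the difference before removing the negative part keeps all intermediate matrices PSD.

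Group privacy and the substitution $U\mapsto UR$ now show that the laws of $V$ and $RV$ are within a factor $\exp(4+4\|[R,G]\|)$ of each other.

Multiply $V$ on the right by an independent unitary with a smooth positive density concentrated near $I$. This preserves the comparison and changes $L$ arbitrarily little. We may thus assume that $V$ has a smooth positive Haar density $p$ with
$$|\log p(RV)-\log p(V)|\le4+4\|[R,G]\|\quad\text{for all plane rotations }R.\tag{14}$$
We show that (14) implies $L\gtrsim\Phi(g)$.

### Directions that the output distinguishes

**Lemma 9.** Fix $i$ and a set $S\subseteq[d]\setminus\{i\}$. For $j\in S$, let $K^j=VD_jV^*$ with $D_j$ fixed and $0\preceq D_j\preceq I$. Suppose that $\mathbb E(K^j_{ii}-K^j_{jj})\ge1/2$ for each $j\in S$. Then, for any $a_j>0$,
$$\sum_{j\in S}a_j^2\Delta_{ij}^2\,\mathbb E|K^j_{ji}|^2\gtrsim\Big(\sum_{j\in S}a_j\Big)^2 .$$

*Proof.* Assume $S\ne\emptyset$. Let $\eta_j=16a_j/\sum_la_l$, and let $|\eta|$ be the Euclidean norm of $\eta$.

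*Case $|\eta|>1/8$.* Here $\sum a_j^2\gtrsim(\sum a_j)^2$, so it suffices to show $\mathbb E|K^j_{ji}|\gtrsim1/\Delta_{ij}$ for each $j$. Let $R$ be the real rotation from $e_i$ toward $e_j$ by the angle $\phi=1/(2\Delta_{ij})$. Then $\|[R,G]\|\le1/2$, and
$$\operatorname{Re}(RK^jR^*)_{ji}=\cos2\phi\,\operatorname{Re}K^j_{ji}+\tfrac12\sin2\phi\,(K^j_{ii}-K^j_{jj}).$$
Taking expectations and using (14) gives $\frac14\sin2\phi\le(e^6+1)\mathbb E|K^j_{ji}|$, as required.

*Case $|\eta|\le1/8$.* Define
$$\delta=\sum_{j\in S}\eta_jK^j_{ji}e_j,\qquad X=\delta e_i^*-e_i\delta^*,\qquad F(V)=e^{X}V .$$
The matrix $e^X$ is a plane rotation, and $\|[e^X,G]\|\le\|[X,G]\|=|(G-g_iI)\delta|$. Also $\|X\|=|\delta|\le|\eta|$.

Identify the tangent space at $V$ with the skew-Hermitian matrices $\zeta$, through the curves $e^{t\zeta}V$, and use the Frobenius norm. The derivative of $X$ is $\mathcal D=\sum_j\mathcal D_j$, where
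$$\mathcal D_j\zeta=\eta_j(c\,e_je_i^*-\bar c\,e_ie_j^*),\qquad c=[\zeta,K^j]_{ji}.$$
Each $\mathcal D_j$ has real rank at most 2. Its norm is at most $\eta_j$, since $\sqrt2|c|\le\|[\zeta,K^j]\|_F\le\|\zeta\|_F$. Its trace is $2\eta_j(K^j_{ii}-K^j_{jj})$. The ranges of the $\mathcal D_j$ are orthogonal. Therefore
$$\|\mathcal D\|\le|\eta|,\qquad\|\mathcal D\|_F^2\le2|\eta|^2,\qquad\|\mathcal D\|_*\le32,\qquad\mathbb E\operatorname{tr}\mathcal D\ge16 .$$

Write $\operatorname{Ad}_R\zeta=R\zeta R^*$. The derivative of $F$ is $\operatorname{Ad}_{e^X}(I+\mathcal S\mathcal D)$, where $\mathcal S=\int_0^1\operatorname{Ad}_{e^{-sX}}ds$. We have $\|\mathcal S\|\le1$ and $\|\mathcal S-I\|\le|\eta|$. So the Jacobian $J=\det(I+\mathcal S\mathcal D)$ is positive, and the power series for $\log\det$ gives
$$\log J\ge\operatorname{tr}\mathcal S\mathcal D-\|\mathcal S\mathcal D\|_F^2\ge\operatorname{tr}\mathcal D-32|\eta|-2|\eta|^2\ge\operatorname{tr}\mathcal D-5.$$

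The map $F$ is homotopic to the identity, so it has degree one and $\int(p\circ F)J=1$. Jensen's inequality and (14) give
$$11\le\mathbb E\log J\le\mathbb E\log\frac{p(V)}{p(F(V))}\le4+4\,\mathbb E|(G-g_iI)\delta| .$$
Hence $\sum_j\eta_j^2\Delta_{ij}^2\mathbb E|K^j_{ji}|^2\ge1$, which is the claim. ∎

### Directions that the output confuses

**Lemma 10.** Let $n\ge2$ and $A=\operatorname{diag}(b_1,\dots,b_n)$, with $b_1=0$ and $b_{j+1}-b_j\ge1$. Let $z$ be a random unit vector in $\mathbb C^n$. Suppose its density satisfies $\tilde p(Rz)\ge e^{-8}\tilde p(z)$ for all plane rotations $R$ with $\|[R,A]\|\le1$. Then
$$\mathbb E\,z^*Az\gtrsim T^2,\qquad T=\sum_{j\ge2}b_j^{-1/2}.$$

*Proof.* Put $r=T^2/16$ and $S=\{j:b_j\le r\}$. Then $|S|-1\le r$, so the indices in $S\setminus\{1\}$ contribute at most $2\sqrt r=T/2$ to $T$.

Let $\theta=e^6$, and put $\eta_j=\theta/(T\sqrt{b_j})$ for $j\notin S$. Then $\sum\eta_j\ge\theta/2$ and $\eta_j\le\min(\theta,\theta/(4r))$.

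Write $z=\sqrt{1-|x|^2}\,u+x$, where $u$ is a unit vector supported on $S$ and $x$ is supported off $S$. Let $\delta=(\eta_jx_j)_{j\notin S}$ and $x'=x+\delta$. On the event $\Omega=\{z^*Az\le\kappa r\}$,
$$|x|^2\le\kappa,\qquad |x'|^2\le(1+\theta)^2\kappa,\qquad|A\delta|^2\le\frac{\theta^2\kappa}{16},\qquad r(|x'|^2-|x|^2)\le\frac{(2+\theta)\theta\kappa}4 .$$
Choose a universal $\kappa>0$ so small that the last three bounds are at most $1/2$, $1/16$ and $1/4$.

The map $z\mapsto z'=\sqrt{1-|x'|^2}\,u+x'$ is injective on $\Omega$. Under the uniform measure on the sphere, $u$ is independent of $x$, and $x$ has density proportional to $(1-|x|^2)^{|S|-1}$. By Bernoulli's inequality, the Jacobian of the map is
$$\prod_{j\notin S}(1+\eta_j)^2\left(\frac{1-|x'|^2}{1-|x|^2}\right)^{|S|-1}\ge\frac{\theta^2}8 .$$

Suppose $\delta\ne0$, and let $P$ be the projection onto the plane spanned by $u$ and $\delta$. The difference $z'-z$ lies in this plane and has length at most $\sqrt2|\delta|$. Also $|Pz|=|Pz'|\ge1/\sqrt2$. Let $R$ be the special unitary map of the plane that takes $Pz$ to $Pz'$, extended by the identity, so that $Rz=z'$. For $R\in\mathrm{SU}(2)$ the two singular values of $R-I$ are equal. Hence $\|R-I\|=|z'-z|/|Pz|\le2|\delta|$.

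Since $Au\perp A\delta$ and $|Au|\le r\le|A\delta|/|\delta|$, we have $\|AP\|=|A\delta|/|\delta|$. Thus $\|[R,A]\|\le4|A\delta|\le1$, and $\tilde p(z')\ge e^{-8}\tilde p(z)$. This is trivial if $\delta=0$.

Changing variables gives $1\ge e^{-8}(\theta^2/8)\Pr(\Omega)$. So $\Pr(\Omega)<1/2$, and $\mathbb Ez^*Az\ge\kappa r/2$. ∎

**Lemma 11.** Let $T_i=\sum_{j>i}\Delta_{ij}^{-1/2}$. For every $k<d$,
$$\sum_{i\le k}T_i^2\,\mathbb E\big(1-(Q_k)_{ii}\big)\lesssim\bar L_k .$$

*Proof.* Fix $m\le k$ and let $E=\operatorname{span}(e_m,\dots,e_d)$. Given $V$, choose $z$ uniformly from the unit sphere of $E\cap\operatorname{range}Q_k$. This space has dimension at least $k-m+1$, so $\mathbb E[zz^*\mid V]\preceq Q_k/(k-m+1)$.

When $V$ is Haar distributed, the law of $(V,z)$ is invariant under $\mathrm U(E)$, which acts transitively on the sphere of $E$. The conditional laws $\nu_z$ of $V$ given $z$ can therefore be chosen equivariantly. When $V$ has density $p$, the vector $z$ has density $\int p\,d\nu_z$, and this density inherits (14) for plane rotations within $E$.

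Apply Lemma 10 to $A=(g_mI-G)|_E$. Use $g_mI-G\preceq(g_m-g_k)I+(g_kI-G)_+$, and (2) with $t=g_k$. For a universal $c_1>0$, we get
$$c_1T_m^2\le g_m-g_k+\frac{\bar L_k}{k-m+1}.\tag{15}$$

Call $i\le k$ *far* if $g_i-g_k\ge c_1T_i^2/2$. By (2), the far indices contribute at most $2\bar L_k/c_1$ to the sum in the lemma.

Let $m$ be the smallest index that is not far; it exists because $k$ is not far. By (15), $(k-m+1)T_m^2\le2\bar L_k/c_1$. For $m\le i\le k$, put $D=g_m-g_i$, so that $D\le c_1T_m^2/2$. The terms of $T_i$ with $\Delta_{ij}\le D$ sum to at most $2\sqrt D$, by separation. The other terms have $\Delta_{mj}\le2\Delta_{ij}$, and so sum to at most $\sqrt2T_m$. Thus $T_i\lesssim T_m$, and $\sum_{i=m}^kT_i^2\lesssim\bar L_k$. ∎

### Proof of Proposition 8

For $i<j$ with $\lambda_i>\lambda_j$, define
$$K^{ij}=\frac1{\lambda_i-\lambda_j}\sum_{i\le k<j}\mu_kQ_k,\qquad K^{ji}=I-K^{ij}.$$
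Call the pair *good* if $\mathbb E(K^{ij}_{ii}-K^{ij}_{jj})\ge1/2$, and *bad* otherwise. This condition is symmetric in $i$ and $j$. Split $s_i=s_i^{\rm good}+s_i^{\rm bad}$ accordingly.

**Good pairs.** By (2), convexity of $|\cdot|^2$, and Lemma 9 applied to each $i$ with $a_j=\sqrt{w_{ij}}$,
$$2L\ge\sum_i\sum_{j:\,\lambda_j\ne\lambda_i}w_{ij}\Delta_{ij}^2\,\mathbb E|K^{ij}_{ji}|^2\gtrsim\sum_i(s_i^{\rm good})^2 .$$

**Bad pairs.** Put
$$\alpha_i=\sum_{k\ge i}\mu_k\mathbb E\big(1-(Q_k)_{ii}\big),\qquad\alpha'_j=\sum_{k<j}\mu_k\mathbb E(Q_k)_{jj}.$$
A bad pair $i<j$ satisfies $\lambda_i-\lambda_j\le2(\alpha_i+\alpha_j')$. Hence
$$\sqrt{w_{ij}}\le\sqrt{2\alpha_i/\Delta_{ij}}+\sqrt{2\alpha'_j/\Delta_{ij}} .$$

Write $\sqrt{\alpha_i/\Delta_{ij}}=u_iq_{ij}$, with $u_i=\sqrt{\alpha_i}\,T_i$ and $q_{ij}=\Delta_{ij}^{-1/2}/T_i$ for $i<j$. The row sums of this triangular array form the vector $u$, and its column sums form $q^{\mathsf T}u$. Lemma 11 gives $|u|^2\lesssim L$, and Lemma 4 gives $|q^{\mathsf T}u|\le3|u|$.

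The array $\sqrt{\alpha'_j/\Delta_{ij}}$ is handled in the same way after reversing the indices, negating $g$, and replacing $Q_k$ by $I-Q_k$. These operations preserve (14). Hence $\sum_i(s_i^{\rm bad})^2\lesssim L$.

Together the two bounds give $\Phi(g)\lesssim L$. ∎

## 7. Proofs of the consequences

*Proof of Corollary 2.*

(1) Take $\gamma=0$. Let $t$ be a median of $\lambda$, and put $u_i=|\lambda_i-t|^{1/2}$. For each $i$, at least $d/2$ indices $j$ have $|\lambda_i-\lambda_j|\ge u_i^2$. Thus $\varepsilon R_\varepsilon(0)\ge d|u|^2/4$. Conversely, $|\lambda_i-\lambda_j|^{1/2}\le u_i+u_j$. The symmetric matrix with off-diagonal entries $|i-j|^{-1/2}$ and zero diagonal has row sums, and hence norm, at most $4\sqrt d$. Thus $\varepsilon R_\varepsilon(0)\le64d|u|^2$.

(2) Let $\gamma$ have $k$ entries equal to $\Delta$ and the rest zero. The terms $i\le k$ give $\varepsilon R_\varepsilon\ge k(d-k)^2/(d+\varepsilon\Delta)$. In the other direction, $R_\varepsilon\lesssim dk/\varepsilon$ by item 1, and $R_\varepsilon\le kd^2/(\varepsilon^2\Delta)$ directly.

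(3) The inner sum in $R_\varepsilon$ is at most $3\sqrt r$ for $i\le k$, at most $2\sqrt k$ for $k<i\le r$, and at most $k\sqrt r/d$ for $i>r$. The squares sum to $O(kr)$.

(4) Liu and Talwar [12] proved the following. Repeat an $\varepsilon'$-DP mechanism that outputs a candidate and a score, stop with a fixed probability after each run, and return the best-scoring candidate. The result is $3\varepsilon'$-DP.

Run our mechanism with budget $\varepsilon/6$. Score its output by $\langle M,H-\lambda_dI\rangle$ plus Laplace noise of scale $b=6(\lambda_1-\lambda_d)/\varepsilon$. Use stopping probability $\beta/4$. By Markov's inequality, each run has loss $O(R_\varepsilon)$ with probability at least $1/2$. So some run does, except with probability $\beta/4$. The expected number of runs is $4/\beta$. So all score errors are at most $b\log(8/\beta^2)$, except with probability $\beta/2$. ∎

*Proof of Proposition 3.* Take $\gamma\ge0$ with distinct entries, and let $M=tU\operatorname{diag}(\gamma)U^*$ with $U$ Haar distributed. For any $\lambda$, output a maximizer of $\langle M+Z,H\rangle$. Put $w_{ij}=(\lambda_i-\lambda_j)/(\gamma_i-\gamma_j)$ and $\sigma^2=\mathbb E|(U^*ZU)_{12}|^2$.

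As $t\to\infty$, first-order eigenvector perturbation gives $t\operatorname{Loss}\to\sum_{i<j}w_{ij}|(U^*ZU)_{ij}|^2$. By (3), $t\operatorname{Loss}\le2\|Z\|_F^2\sum_k\mu_k/(\gamma_k-\gamma_{k+1})$. Dominated convergence and the definition of $R_\varepsilon$ then give
$$t\,\mathbb E\operatorname{Loss}\to\sigma^2\sum_{i<j}w_{ij},\qquad tR_\varepsilon(t\gamma)\to\varepsilon^{-2}\sum_i\Big(\sum_{j\ne i}\sqrt{w_{ij}}\Big)^2 .$$

Taking $\lambda=\gamma$ and applying Theorem 1(b) shows that $\sigma^2\gtrsim d/\varepsilon^2$. Now take $\lambda=(1,0,\dots,0)$, with $\gamma_1-\gamma_2=1$ and $\gamma_1-\gamma_j\ge d^2$ for $j\ge3$. The first limit is at least $\sigma^2$, and the second is at most $6/\varepsilon^2$. ∎
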